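\documentclass[reqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Sym}{\operatorname{Sym}}

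\title{A short proof of Gaussian fluctuations for the\\
stochastic Burgers equation in dimension $d\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cannizzaro, Gubinelli and Toninelli proved that the stationary regularised
stochastic Burgers equation converges to a stochastic heat equation with
enhanced diffusivity, under diffusive scaling for $d\ge3$ and at weak coupling
for $d=2$. We give a short, self-contained proof. A Poincar\'e-type inequality
for the carr\'e du champ reduces the problem to correcting one Fourier mode at a
time. For $d=2$ the corrector is defined by a recursion over scales and
controlled by a single commutator estimate. For $d\ge3$ it is obtained by
sampling a fixed continuous kernel. The proof needs no truncated generator
equation, no replacement lemma and no expansion in graphs. We also show that for
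$d\geq 3$ the independence of the diffusivity constant from the direction of the
drift, which holds for the spherical Fourier cut-off, can fail for the cubic one.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Van Beijeren, Kutner and Spohn \cite{BKS} proposed to describe the density
fluctuations of a driven diffusive system by the stochastic Burgers equation
\[
\partial_t\eta=\tfrac12\Delta\eta+\fw\cdot\nabla\eta^2+(-\Delta)^{1/2}\xi ,
\]
where $\fw\in\R^d$ and $\xi$ is a space-time white noise. The equation is
critical for $d=2$ and super-critical for $d\ge3$, so pathwise solution theories
do not apply. One regularises it and asks for its behaviour at large scales. Its
lattice counterpart, the asymmetric exclusion process, has Gaussian diffusive
fluctuations for $d\ge3$ \cite{LY,CLO} and is logarithmically superdiffusive for
$d=2$ \cite{Yau}.

For the equation itself, Cannizzaro, Gubinelli and Toninelli \cite{CGT} obtained
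a Gaussian limit in every dimension $d\ge2$, with a logarithmically small
coupling when $d=2$. They solve generator equations, truncated in the Wiener
chaos, for both linear and quadratic observables, and prove weighted a priori
estimates on the solutions. For $d=2$ they compare these solutions with an ansatz
through the Replacement Lemma, an operator estimate on the whole Fock space. For
$d\ge3$ they expand the resolvent in graphs, decide which graphs survive and
prove that each of them converges. The lecture notes \cite{CT} and the extension
to the Landau--Lifshitz Navier--Stokes equation \cite{KRYZ} keep this structure.
The harder problem of strong coupling in $d=2$ has since been solved by a finer
analysis of the resolvent \cite{CMT}, see also \cite{CKM,Mou}.

This paper gives a more elementary proof of the theorem of \cite{CGT}. We use no
result from the works above, and rely only on standard facts about
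finite-dimensional diffusions, martingales and Gaussian polynomials. The ideas
that we borrow are credited in Section~\ref{sec:idea}.

\subsection{The equation and main result}

Let $\T^d$ be the torus of side $2\pi$ and let $K\subset\R^d$ be the closed unit
ball of a norm. We take the Euclidean norm if $d=2$ and allow any norm if
$d\ge3$. For $\eps\in(0,1/2]$, let $\Pi_\eps$ be the projection onto the Fourier
modes $k$ with $\eps k\in K$. We study
\begin{equation}\label{e:SBE}
\partial_t\eta^\eps=\tfrac12\Delta\eta^\eps
+\lambda_\eps\,\fw\cdot\nabla\Pi_\eps(\Pi_\eps\eta^\eps)^2+(-\Delta)^{1/2}\xi,
\qquad
\lambda_\eps=\begin{cases}(\log\eps^{-2})^{-1/2}&d=2,\\
\eps^{d/2-1}&d\ge3,\end{cases}
\end{equation}
started from a zero-average spatial white noise $\mu$ independent of $\xi$. The
law $\PP$ of $\mu$ is invariant, so $\eta^\eps$ is stationary.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\fw\in\R^d\setminus\{0\}$ and $T>0$. There is a constant
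$D=D(\fw)>0$, determined by $d$, $K$ and $\fw$, such that $\eta^\eps$ converges
in law in $C([0,T],\cS'(\T^d))$, as $\eps\to0$, to the stationary solution of
\begin{equation}\label{e:SHE}
\partial_t\eta=\tfrac12\big(\Delta+D(\fw\cdot\nabla)^2\big)\eta
+\big(-\Delta-D(\fw\cdot\nabla)^2\big)^{1/2}\xi,\qquad\eta(0)=\mu .
\end{equation}
One has $D(O\fw)=D(\fw)$ for every orthogonal map $O$ preserving $K$. In
particular, for the Euclidean cut-off $D$ depends only on $d$ and $|\fw|$. For
$d=2$,
\begin{equation}\label{e:D2}
D=\frac1{|\fw|^2}\Big[\Big(\frac{3|\fw|^2}{2\pi}+1\Big)^{2/3}-1\Big].
\end{equation}
\end{theorem}

For $d\ge3$ the constant is given by the Green--Kubo formula \eqref{e:GK}.

\begin{remark}\label{rem:cube}
This is \cite[Theorem 1.3]{CGT}, with one extension and one correction. For
$d\ge3$ that paper takes $K=[-1,1]^d$ and $1/\eps\in\N+1/2$, and we need neither
restriction. It also states that $D$ depends on $\fw$ only through $|\fw|$. We
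prove this for the Euclidean ball in every dimension. For the cube it cannot be
proved in general: Proposition~\ref{p:cube} shows that it is false when $d$ is
large. All the other assertions of \cite[Theorem 1.3]{CGT} are proved here for the
cube as well.
\end{remark}

\subsection{Open problems}

We leave two questions unanswered. The first is whether, for the cube, $D$
depends on the direction of $\fw$ already when $d=3$. The second is whether the
recursion of Section~\ref{sec:d2} can also shorten the analysis at strong
coupling. Our estimates on it use \eqref{e:sum}, which fails in that regime.

\subsection{Idea of the proof}\label{sec:idea}

Let $L$ be the generator of \eqref{e:SBE}, $\eta_k$ a Fourier mode and $\gamma_k$
its relaxation rate under \eqref{e:SHE}. As in \cite{LY,KLO,CGT}, we look for a
small corrector $\chi$ that satisfies the fluctuation-dissipation relation
\[
L(\eta_k+\chi)\approx-\gamma_k\eta_k .
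\]
Then $\eta_k(t)+\gamma_k\int_0^t\eta_k$ is close to a martingale. Three
observations keep the argument short.

\emph{Linear observables suffice.} The limit is Gaussian if the bracket of this
martingale becomes deterministic, which is also the route taken in
\cite{CLO,CET}. The bracket is the time integral of the carr\'e du champ of
$\eta_k+\chi$. Time averaging removes its dependence on the high modes, and by
the Leibniz rule it depends little on a fixed mode as soon as $\chi$ does
(Lemma~\ref{l:conc}). This replaces the analysis of quadratic observables.

\emph{For $d=2$, each corrector is built from those of higher modes.} The
nonlinearity is a sum of products $\eta_\ell\eta_m$. Once its two factors are
corrected, such a product relaxes at the sum of their rates. This suggests the
recursion \eqref{e:rec}. The error obeys a recursion of the same form, whose
source is small by a commutator estimate. The scales are ordered, so the chaos
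components decay factorially and no a priori estimate is needed. The
scale-dependent diffusivity, and the computation in Lemma~\ref{l:mc}, come from
\cite{CGT}. The recursion is close in spirit to the ansatz of that paper, to the
controlled functions of \cite{GP}, and to the scale-by-scale proxy correctors of
\cite{CMOW,MOW} for diffusion in a random drift.

\emph{For $d\ge3$, one can solve first and discretise afterwards.} We solve the
corrector equation approximately in infinite volume and at zero total momentum,
as Landim and Yau \cite{LY} do for exclusion. Solvability follows from a short
argument of Horv\'ath, T\'oth and Vet\H o \cite{HTV}. The approximate solution
can be taken continuous and of finite degree, so the limit $\eps\to0$ involves
only Riemann sums of a fixed function.

\subsection*{Organisation of the article}

Section~\ref{sec:gen} contains the estimates on the generator and states the
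existence of correctors, Theorem~\ref{thm:corr}. That theorem is proved in
Section~\ref{sec:d2} for $d=2$ and in Section~\ref{sec:d3} for $d\ge3$.
Section~\ref{sec:conv} deduces Theorem~\ref{thm:main}. The appendix justifies
Remark~\ref{rem:cube} and is not used in the proof.

\subsection*{Notations and Wiener space analysis}

Write $\iota=\sqrt{-1}$, $\Z^d_0=\Z^d\setminus\{0\}$ and
$x_{1:n}=(x_1,\dots,x_n)$. The norm $|\cdot|$ on $\R^d$ is Euclidean. Constants
in $\lesssim$ and $O(\cdot)$ depend only on $d,K,\fw$ and on the parameters shown
as subscripts.

Let $e_k=(2\pi)^{-d/2}e^{\iota k\cdot x}$ and $\eta_k=\eta(e_{-k})$ for
$k\in\Z^d_0$. Under $\PP$ these variables are Gaussian, with
$\overline{\eta_k}=\eta_{-k}$ and $\E[\eta_k\eta_\ell]=1_{k+\ell=0}$. Let $\cP_n$
be the space of polynomials of degree at most $n$ in finitely many of them, with
$\langle F,H\rangle=\E[\overline FH]$ and norm $\|\cdot\|$. Set
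$a_k=\partial/\partial\eta_k$. Gaussian integration by parts gives
\begin{equation}\label{e:ccr}
\eta_k=a_k^*+a_{-k},\qquad[a_k,a_\ell^*]=1_{k=\ell}.
\end{equation}
The Wick monomials $a_{k_1}^*\cdots a_{k_n}^*1$ form an orthogonal basis, and
those of degree $n$ span the $n$-th chaos. For symmetric $f$, the polynomial
$\sum f(k_{1:n})a_{k_1}^*\cdots a_{k_n}^*1$ has squared norm $n!\sum|f|^2$. The
operator $a_k^*a_k$ counts the occurrences of $k$ in a Wick monomial. We write
$Q_n$ for the orthogonal projection onto the chaoses of order at most $n$, and
set
\[
S=\tfrac12\sum_k|k|^2a_k^*a_k,\qquad\|F\|_s=\|S^{s/2}F\|,\quad s\in\{-1,0,1\},
\]
where $F$ must be centred if $s=-1$. Thus
$\|F\|_1^2=\frac12\sum_k|k|^2\|a_kF\|^2$. For $s\in\{0,1\}$, $F\in\cP_n$ and
finitely many $F_m\in\cP_{n-1}$, centred if $s=1$,
\begin{equation}\label{e:number}
\sum_m\|a_mF\|_s^2\le n\|F\|_s^2,\qquad
\Big\|\sum_ma_m^*F_m\Big\|_{-s}^2\le n\sum_m\|F_m\|_{-s}^2 .
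\end{equation}
The first bound holds because $\sum_ma_m^*a_m\le n$ on $\cP_n$, and the second is
its dual. We also use hypercontractivity \cite[Chapter 5]{Jan}, in the form
$\|F\|_{L^4(\PP)}\lesssim_n\|F\|$ for $F\in\cP_n$.

\section{The generator and its correctors}

\subsection{The Burgers generator}\label{sec:gen}

Let $\Lambda=\{k\in\Z_0^d:\eps k\in K\}$, $\lambda=\lambda_\eps$,
$\kappa=(2\pi)^{-d/2}$ and $c=\kappa\lambda$. In every dimension, the choice of
$\lambda$ gives
\begin{equation}\label{e:sum}
\lambda^2\sum_{\ell\in\Lambda}|\ell|^{-2}\lesssim1 .
\end{equation}
A sum over $\ell+m=k$ always has $\ell,m,k\in\Lambda$. In Fourier variables,
\eqref{e:SBE} reads
\begin{equation}\label{e:SDE}
d\eta_k=\big(-\tfrac12|k|^2\eta_k+B_k\big)dt+|k|\,dW_k,\qquad
B_k=\iota c\,(\fw\cdot k)\sum_{\ell+m=k}\eta_\ell\eta_m ,
\end{equation}
where the Brownian motions $W_k=\overline{W_{-k}}$ satisfy
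$d\langle W_k,W_\ell\rangle=1_{k+\ell=0}\,dt$. The modes outside $\Lambda$ are
independent Ornstein--Uhlenbeck processes, and those in $\Lambda$ solve a
finite-dimensional SDE. The generator is $L=-S+A$ with $A=\sum_kB_ka_k$.

The vector field $B$ is divergence free, because $B_k$ does not involve $\eta_k$.
It is tangent to spheres, because $\sum_k\eta_{-k}B_k$ vanishes upon
symmetrising in $(-k,\ell,m)$. The usual consequences follow, as for the Galerkin
approximations in \cite{GJ}: the solution does not explode, $\PP$ is invariant,
and the time reversal of the stationary process has generator $L^*=-S-A$.

\begin{lemma}\label{l:gen}
Let $b_k=c\sum_{\ell+m=k}a_\ell a_m$. Then $A=A_++A_-$, where
\[
A_+=\iota\sum_{k\in\Lambda}(\fw\cdot k)\,b_k^*a_k,\qquad
A_-=\iota\sum_{k\in\Lambda}(\fw\cdot k)\,a_k^*b_k=-A_+^*
\]
respectively raise and lower the order of the chaos by one. For $n\geq1$ and
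$F,F_m\in\cP_n$,
\begin{align}
\|A_\pm F\|_{-1}^2&\lesssim n\|F\|_1^2,\label{e:sector}\\
\Big\|\sum_{m\in\Lambda}[L,a_m^*]F_m\Big\|_{-1}^2
&\lesssim n\sum_{m\in\Lambda}|m|^2\|F_m\|^2 .\label{e:comm}
\end{align}
\end{lemma}

The bound \eqref{e:sector} is the graded sector condition of
\cite[Lemma 2.4]{CGT}. The point of \eqref{e:comm} is that its right-hand side
contains only the $L^2$ norms of the $F_m$.

\begin{proof}
By \eqref{e:ccr},
\[
A=\iota c\sum_k\sum_{\ell+m=k}(\fw\cdot k)
\big(a_\ell^*a_m^*+2a_\ell^*a_{-m}+a_{-\ell}a_{-m}\big)a_k .
\]
The first term is $A_+$. The second becomes $A_-$ upon symmetrising in $(k,-m)$,
and the third vanishes upon symmetrising in $(k,-\ell,-m)$.

Let $H\in\cP_{n+2}$. Cauchy--Schwarz, \eqref{e:sum} and \eqref{e:number} give
\begin{equation}\label{e:b}
\sum_k\|b_kH\|^2\le\Big(c^2\sum_{\ell\in\Lambda}|\ell|^{-2}\Big)
\sum_{\ell,m}|\ell|^2\|a_ma_\ell H\|^2\lesssim n\|H\|_1^2 .
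\end{equation}
Hence
$|\langle H,A_+F\rangle|\le\sum_k|\fw\cdot k|\,\|b_kH\|\,\|a_kF\|
\lesssim\sqrt n\,\|H\|_1\|F\|_1$, which gives \eqref{e:sector} for both signs by
duality. Next, the adjoint of $[L,a_m^*]$ is
\[
C_m=-\tfrac12|m|^2a_m-\iota(\fw\cdot m)b_m
-2\iota c\sum_{k:\;k,\,k-m\in\Lambda}(\fw\cdot k)\,a_{k-m}^*a_k .
\]
It kills constants, so the sum in \eqref{e:comm} is centred. By
\eqref{e:number},
\[
|m|^{-2}\|C_mH\|^2\lesssim|m|^2\|a_mH\|^2+\|b_mH\|^2
+n\lambda^2|m|^{-2}\|H\|_1^2 .
\]
By \eqref{e:b} and \eqref{e:sum}, the sum over $m\in\Lambda$ is
$O(n\|H\|_1^2)$. This is the dual form of \eqref{e:comm}.
\end{proof}

The rest of the section proves the following fluctuation-dissipation relation.

\begin{theorem}\label{thm:corr}
There is $D>0$, invariant under the orthogonal symmetries of $K$ and equal to
\eqref{e:D2} if $d=2$, such that the following holds with
$\gamma_k=\frac12(|k|^2+D(\fw\cdot k)^2)$. For every $k\in\Z_0^d$ and $\delta>0$
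there are $n\in\N$ and polynomials $\chi^\eps\in\cP_n$ such that, as $\eps\to0$,
\begin{enumerate}
\item[(i)] $\|\chi^\eps\|\to0$;
\item[(ii)] $\|a_p\chi^\eps\|_1\to0$ for every $p\in\Z_0^d$;
\item[(iii)] $\limsup\|L(\eta_k+\chi^\eps)+\gamma_k\eta_k\|_{-1}\le\delta$.
\end{enumerate}
\end{theorem}

\subsection{The diffusivity: $d=2$}\label{sec:d2}

Let $G(x)=|\fw|^{-2}[(1+\frac{3|\fw|^2}{2\pi}x)^{2/3}-1]$, so that
\begin{equation}\label{e:ODE}
G(0)=0,\qquad G'=\frac1{\pi\sqrt{1+|\fw|^2G}},
\end{equation}
and put $D=G(1)$, which is \eqref{e:D2}. For $y\in\R^2\setminus\{0\}$, let $x(y)$
be $\lambda^2\log(\eps^{-2}|y|^{-2})$ truncated to $[0,1]$. The truncation has no
effect when $1\le|y|\le1/\eps$. Define the scale-dependent rates
\[
\gamma^\eps_y=\tfrac12\big(|y|^2+G(x(y))(\fw\cdot y)^2\big).
\]
For fixed $k$ we have $\gamma_k^\eps\to\gamma_k$. For $k\in\Lambda$, let
\[
E_k=\{(\ell,m)\in\Lambda^2:\ \ell+m=k,\ |\ell|\wedge|m|\ge2|k|\}.
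\]
This set is symmetric, and $\frac23|\ell|\le|m|\le\frac32|\ell|$ on it. We first
check that the rates approximately solve a mode-coupling equation.

\begin{lemma}\label{l:mc}
Uniformly in $k\in\Lambda$,
\[
\sum_{(\ell,m)\in E_k}\frac{4c^2}{\gamma^\eps_\ell+\gamma^\eps_m}
=G(x(k))+O(\lambda^2).
\]
\end{lemma}

\begin{proof}
The function $\gamma^\eps_y$ is even, at least $|y|^2/2$, and locally Lipschitz
with gradient $O(|y|)$. So for $(\ell,m)\in E_k$ and $y$ in the unit square
centred at $\ell$,
\[
(\gamma^\eps_\ell+\gamma^\eps_m)^{-1}=(2\gamma^\eps_y)^{-1}+O(|k||\ell|^{-3}).
\]
These errors add up to $O(1)$. The union of the squares differs from the annulus
$\{|k|\le|y|\le1/\eps\}$ only within
$\{|k|\le|y|\le4|k|\}\cup\{1/2\le\eps|y|\le2\}$, where $|y|^{-2}$ has integral
$O(1)$. As $4c^2=\lambda^2/\pi^2$, the sum equals, up to $O(\lambda^2)$,
\[
\frac{\lambda^2}{\pi^2}\int_{|k|}^{1/\eps}\frac{dr}r\int_0^{2\pi}
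\frac{d\theta}{1+|\fw|^2G(x)\cos^2\theta}
=\int_0^{x(k)}\frac{dx}{\pi\sqrt{1+|\fw|^2G(x)}} .
\]
Here $x=\lambda^2\log(\eps^{-2}r^{-2})$, and we used
$\int_0^{2\pi}(1+a\cos^2\theta)^{-1}d\theta=2\pi/\sqrt{1+a}$. Now apply
\eqref{e:ODE}.
\end{proof}

We define polynomials $\chi_k$, $k\in\Lambda$, by downward induction on $|k|$:
\begin{equation}\label{e:rec}
\chi_k=\sum_{(\ell,m)\in E_k}q_{\ell m}\,a_m^*(\eta_\ell+2\chi_\ell),\qquad
q_{\ell m}=\frac{\iota c\,\fw\cdot(\ell+m)}{\gamma^\eps_\ell+\gamma^\eps_m}.
\end{equation}
The induction starts because $E_k$ is empty for $|k|>1/(2\eps)$. It shows that
$\chi_k$ lies in the chaoses of order at least two and involves only modes of
modulus at least $2|k|$. On $E_k$ we have $a_m^*\eta_\ell=\eta_\ell\eta_m$ and,
by \eqref{e:sum},
\begin{equation}\label{e:q}
|q_{\ell m}|\lesssim\lambda|k||\ell|^{-2},\qquad
\sum_{E_k}|q_{\ell m}|^2|\ell|^2\lesssim|k|^2 .
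\end{equation}
Let $u_k=\eta_k+\chi_k$, and let $u_{k,n}$ be its component in the $n$-th chaos.

\begin{lemma}\label{l:size}
There is a constant $C$ such that, for all $\eps$, $k\in\Lambda$ and $n\ge0$,
\[
\|u_{k,n+1}\|_1^2\le\frac{C^n}{n!}|k|^2,\qquad\|\chi_k\|\le C\lambda .
\]
\end{lemma}

\begin{proof}
We claim that, for $s\in\{0,1\}$ and uniformly in $n\ge1$,
\begin{equation}\label{e:volterra}
\|u_{k,n+1}\|_s^2\lesssim\lambda^2|k|^2
\sum_{\ell\in\Lambda,\ |\ell|\ge2|k|}|\ell|^{-4}\|u_{\ell,n}\|_s^2 .
\end{equation}
For $n=1$ this follows from $u_{k,2}=\sum_{E_k}q_{\ell m}\eta_\ell\eta_m$ and
\eqref{e:q}. For $n\ge2$ we have
$u_{k,n+1}=2\sum_{E_k}q_{\ell m}a_m^*u_{\ell,n}$. All the modes in $u_{\ell,n}$
have modulus at least $2|\ell|>|m|$, so $m$ is the unique lowest mode in each
Wick monomial of $a_m^*u_{\ell,n}$. Hence the summands are orthogonal for both
norms, and $\|a_m^*u_{\ell,n}\|_s^2\le2\|u_{\ell,n}\|_s^2$. This proves the
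claim.

Iterating \eqref{e:volterra} with $s=1$ and using \eqref{e:sum},
\[
\frac{\|u_{k,n+1}\|_1^2}{|k|^2}\le C_0^n
\sum_{\substack{\ell_1,\dots,\ell_n\in\Lambda\\|\ell_1|<\dots<|\ell_n|}}
\ \prod_{i=1}^n\frac{\lambda^2}{|\ell_i|^2}\le\frac{C^n}{n!}.
\]
In particular $\|u_\ell\|\le\sqrt2\,\|u_\ell\|_1/|\ell|\lesssim1$. Summing
\eqref{e:volterra} with $s=0$ over $n$ now gives
$\|\chi_k\|^2\lesssim\lambda^2|k|^2\sum_{|\ell|\ge2|k|}|\ell|^{-4}
\lesssim\lambda^2$.
\end{proof}

\begin{lemma}\label{l:res}
Let $r_k=Lu_k+\gamma_k^\eps\eta_k$. For every $n$, uniformly in $k\in\Lambda$, we
have $\|Q_nr_k\|_{-1}\lesssim_n\lambda|k|$.
\end{lemma}

\begin{proof}
Let $(\ell,m)\in E_k$. As $\ell+m\ne0$, there is no It\^o correction in
$L(\eta_\ell\eta_m)=\eta_mL\eta_\ell+\eta_\ell L\eta_m$. Using \eqref{e:ccr} and
$a_{-m}L\eta_\ell=2\iota c(\fw\cdot\ell)\eta_k$, we get
\[
L(\eta_\ell\eta_m)=a_m^*L\eta_\ell+a_\ell^*L\eta_m+2\iota c(\fw\cdot k)\eta_k .
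\]
Apply $L$ to \eqref{e:rec}. By the symmetry in $(\ell,m)$,
\[
L\chi_k=2\sum_{E_k}q_{\ell m}
\Big(a_m^*Lu_\ell+\iota c(\fw\cdot k)\eta_k+[L,a_m^*]\chi_\ell\Big).
\]
Substitute $Lu_\ell=r_\ell-\gamma_\ell^\eps\eta_\ell$. By symmetry again,
$2\sum_{E_k}q_{\ell m}\gamma_\ell^\eps\eta_\ell\eta_m$ is exactly the part of
$B_k$ indexed by $E_k$. Since
$r_k=\frac12G(x(k))(\fw\cdot k)^2\eta_k+B_k+L\chi_k$, we obtain
\begin{equation}\label{e:res}
r_k=\rho_k+2\sum_{E_k}q_{\ell m}[L,a_m^*]\chi_\ell
+2\sum_{E_k}q_{\ell m}\,a_m^*r_\ell ,
\end{equation}
where
\[
\rho_k=\frac{(\fw\cdot k)^2}2
\Big(G(x(k))-\sum_{E_k}\frac{4c^2}{\gamma^\eps_\ell+\gamma^\eps_m}\Big)\eta_k
+\iota c(\fw\cdot k)\sum_{\substack{\ell+m=k\\|\ell|\wedge|m|<2|k|}}
\eta_\ell\eta_m .
\]
The last sum has $O(|k|^2)$ terms, each with $|\ell|^2+|m|^2\ge|k|^2/2$. Together
with Lemma~\ref{l:mc}, this gives $\|\rho_k\|_{-1}\lesssim\lambda|k|$.

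Set $R_n=\max_{k\in\Lambda}\|Q_nr_k\|_{-1}/|k|$. The $r_k$ are centred, so
$R_0=0$. Apply $Q_n$ to \eqref{e:res}. The commutator never lowers the order of
the chaos, so $\chi_\ell$ may be replaced by $Q_n\chi_\ell$. By \eqref{e:comm},
\eqref{e:q} and $\|\chi_\ell\|\lesssim\lambda$, the second term then has
$\|\cdot\|_{-1}$-norm $O(\sqrt n\,\lambda|k|)$. By \eqref{e:number} and
\eqref{e:q}, the third has norm $O(\sqrt n\,R_{n-1}|k|)$. Thus
$R_n\lesssim\sqrt n\,(\lambda+R_{n-1})$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr} for $d=2$]
Fix $k$, let $\eps$ be small enough that $k\in\Lambda$, and take
$\chi^\eps=Q_n\chi_k$. Lemma~\ref{l:size} gives (i).

For (ii), note that $a_p$ kills every summand of \eqref{e:rec} with
$|\ell|\wedge|m|>|p|$. There remain $O(|p|^2)$ summands, each with
$\|\cdot\|_1$-norm $O(|q_{\ell m}||\ell|)=O(\lambda)$. By \eqref{e:number},
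$\|a_p\chi^\eps\|_1\lesssim_{n,p}\lambda$.

For (iii), write
\[
L(\eta_k+\chi^\eps)+\gamma_k\eta_k
=(\gamma_k-\gamma_k^\eps)\eta_k+Q_nr_k+A_+u_{k,n}-A_-u_{k,n+1}.
\]
The first two terms tend to zero in $\|\cdot\|_{-1}$ as $\eps\to0$, the second by
Lemma~\ref{l:res}. By \eqref{e:sector} and Lemma~\ref{l:size}, the last two have
squared norm $O(n^2C^n|k|^2/n!)$ uniformly in $\eps$. It remains to choose $n$
large.
\end{proof}

\subsection{The diffusivity: $d\ge3$}\label{sec:d3}

We begin with the infinite-volume objects. For $n\ge2$, give
$\Sigma_n=\{x_{1:n}\in K^n:\sum_ix_i=0\}$ the measure $dx_1\cdots dx_{n-1}$. For
sequences $f=(f_n)_{n\ge2}$ of real symmetric functions, set
\[
(f,g)=\sum_{n\ge2}n!\int_{\Sigma_n}f_ng_n,\qquad
(\sS f)_n=\tfrac12\sum_{i=1}^n|x_i|^2f_n,\qquad|f|_s^2=(f,\sS^sf).
\]
The norms $|\cdot|_{\pm1}$ define real Hilbert spaces $\sH_{\pm1}$, dual to each
other. The \emph{current} $j$ is defined by $j_2=\kappa$ on $K^2$ and $j_n=0$ for
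$n\geq3$. It belongs to $\sH_{-1}$ because $d\ge3$.

Let $\cC$ be the set of finite sequences in which $f_n$ is symmetric, continuous
on $(\R^d)^n$ and zero outside $K^n$. The restrictions of these sequences to the
$\Sigma_n$ are dense in $\sH_1$. On $\cC$ we define $\sA=\sA_++\sA_-$ by
$\sA_-f_2=0$ and otherwise
\begin{equation}\label{e:Acont}
\begin{aligned}
(\sA_+f_n)(x_{1:n+1})&=\kappa n\,
\Sym\big[\fw\cdot(x_1+x_2)\,f_n(x_1+x_2,x_{3:n+1})\big],\\
(\sA_-f_n)(x_{1:n-1})&=-\kappa n(n-1)
\Sym\Big[\fw\cdot x_1\int f_n(y,x_1-y,x_{2:n-1})\,dy\Big].
\end{aligned}
\end{equation}
Here $\Sym$ is the average over permutations of the variables. These functions
are continuous.

Now fix $k\in\Z_0^d$, and let $\eps$ be small enough that $k\in\Lambda$. We turn
a finite sequence $f$ into a polynomial by sampling it at total momentum $k$:
\[
\cI f=\sum_{n\ge2}\big(\iota\eps^{d/2}\big)^{n-1}
\sum_{\substack{k_1,\dots,k_n\in\Lambda\\k_1+\dots+k_n=k}}
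f_n(\eps k_{1:n})\,a_{k_1}^*\cdots a_{k_n}^*1 .
\]
For instance, $B_k=\eps^{-1}(\fw\cdot k)\,\cI j$.

\begin{lemma}\label{l:sample}
If $f,g$ are finite sequences with $f_n,g_n$ continuous on $K^n$, then
\begin{equation}\label{e:riemann}
\lim_{\eps\to0}\eps^{2s}\langle\cI f,S^s\cI g\rangle=(f,\sS^sg),
\qquad s\in\{-1,0,1\}.
\end{equation}
If $f\in\cC$, then $\eps^2S\cI f=\cI\sS f$ and $\eps^2A_+\cI f=\cI\sA_+f$, while
\begin{equation}\label{e:Aminus}
\lim_{\eps\to0}\big\|\eps A_-\cI f-\eps^{-1}\cI\sA_-f
+(\fw\cdot k)(j,f)\,\eta_k\big\|_{-1}=0 .
\end{equation}
\end{lemma}

\begin{proof}
The $n$-th chaos contributes
$n!\,\eps^{d(n-1)}\sum(f_n\sS^sg_n)(\eps k_{1:n})$ to \eqref{e:riemann}. This is
the integral of a step function of $x_{1:n-1}$, constant on cubes of side $\eps$
centred at the points $\eps k_{1:n-1}$. The step function converges almost
everywhere, because $\partial K$ is a null set. Its support is bounded and, since
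$k_1\ne0$, it is dominated by a multiple of $|x_1|^{-2}$. This function is
locally integrable for $d\geq3$, so \eqref{e:riemann} follows. The same
domination gives
\begin{equation}\label{e:sup}
\eps^{-1}\|\cI g_n\|_{-1}\lesssim_n\sup|g_n|
\qquad\text{for bounded $g_n$, $n\ge2$.}
\end{equation}

The identities for $S$ and $A_+$ follow by inserting $\cI f$ into the formulas of
Lemma~\ref{l:gen}, with $c=\kappa\eps^{d/2-1}$. The constraint
$\ell+m\in\Lambda$ in $A_+$ can be dropped, since $f_n$ vanishes outside $K^n$
and $\fw\cdot(\ell+m)$ vanishes when $\ell+m=0$.

For $n\ge3$, the same computation gives $\eps^2A_-\cI f_n=\cI\sA_-^\eps f_n$.
Here $\sA_-^\eps$ is $\sA_-$ with $\int dy$ replaced by $\eps^d$ times the sum
over $y\in\eps\Z^d\setminus\{0,x_1\}$. Since $f_n$ is continuous with compact
support, $\sA_-^\eps f_n\to\sA_-f_n$ uniformly on $K^{n-1}$, and \eqref{e:sup}
controls the difference. Finally, for $n=2$,
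\[
\eps A_-\cI f_2=-(\fw\cdot k)\Big(2\kappa\eps^d\sum_{\ell+m=k}
f_2(\eps\ell,\eps m)\Big)\eta_k ,
\]
and the bracket tends to $(j,f)$.
\end{proof}

By Lemma~\ref{l:sample}, the identity $A_-=-A_+^*$ and the bound
\eqref{e:sector} pass to the limit. For $f,g\in\cC$ we get
\begin{equation}\label{e:sectorc}
(g,\sA f)=-(\sA g,f),\qquad|\sA_\pm f_n|_{-1}\lesssim\sqrt n\,|f_n|_1 .
\end{equation}
So $\sA$ extends by continuity, with the same properties, to all finite sequences
in $\sH_1$. For these sequences $|f|_1^2=(f,(\sS-\sA)f)$, whence
\begin{equation}\label{e:coercive}
|f|_1\le|(\sS-\sA)f|_{-1}.
\end{equation}
The proof of the next lemma is that of \cite[Proposition 1]{HTV}.

\begin{lemma}\label{l:dense}
The space $(\sS-\sA)\cC$ is dense in $\sH_{-1}$.
\end{lemma}

\begin{proof}
Let $h\in\sH_1$ satisfy $(h,(\sS-\sA)f)=0$ for all $f\in\cC$. By continuity we
may take for $f$ the truncation $h_{\le n}=(h_2,\dots,h_n,0,\dots)$. Then
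\eqref{e:sectorc} gives
\[
|h_{\le n}|_1^2=(h_{n+1},\sA_+h_n)\lesssim\sqrt n\,|h_n|_1|h_{n+1}|_1 .
\]
Therefore $\sum_nn^{-1/2}|h_{\le n}|_1^2\lesssim|h|_1^2<\infty$. As
$|h_{\le n}|_1$ increases to $|h|_1$, this forces $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr} for $d\ge3$]
By Lemma~\ref{l:dense}, there are $f^i\in\cC$ with $(\sS-\sA)f^i\to j$ in
$\sH_{-1}$. By \eqref{e:coercive}, they converge in $\sH_1$ to a limit $f^\star$
that does not depend on the choice of the sequence. Set
\begin{equation}\label{e:GK}
D=2(j,f^\star)=2\lim_i\big((\sS-\sA)f^i,f^i\big)=2|f^\star|_1^2 .
\end{equation}
For $g\in\cC$ we have $(g,j)=((\sS+\sA)g,f^\star)$. Since $j\ne0$, it follows
that $f^\star\ne0$ and $D>0$. An orthogonal map $O$ preserving $K$ acts
isometrically on $\sH_{\pm1}$, fixes $j$ and $\sS$, and conjugates the operators
$\sA$ associated with $\fw$ and $O\fw$. Hence $D(O\fw)=D(\fw)$.

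Take $\chi^\eps=\eps(\fw\cdot k)\,\cI f$ with $f=f^i$. Its degree does not depend
on $\eps$, and (i) follows from \eqref{e:riemann} with $s=0$.

In $a_p\cI f_n$ one momentum is frozen at $p$, which leaves
$O_n(\eps^{-d(n-2)})$ terms. As $f_n$ is bounded and $S\lesssim_n\eps^{-2}$ on
these terms, $\|a_p\chi^\eps\|_1^2\lesssim_{f,k}\eps^d$. This is (ii).

By Lemma~\ref{l:sample}, up to a term that tends to zero in $\|\cdot\|_{-1}$,
\[
L(\eta_k+\chi^\eps)+\gamma_k\eta_k
=(\fw\cdot k)^2\Big(\frac D2-(j,f)\Big)\eta_k
+(\fw\cdot k)\,\eps^{-1}\cI\big(j-(\sS-\sA)f\big).
\]
By \eqref{e:riemann} with $s=-1$, the upper limit in (iii) is therefore at most a
$k$-dependent multiple of $|D/2-(j,f^i)|+|j-(\sS-\sA)f^i|_{-1}$. It remains to
choose $i$ large.
\end{proof}

\section{Convergence to the stochastic heat equation}\label{sec:conv}

From now on $d\ge2$ is arbitrary. For a real polynomial $F$, write
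$F(t)=F(\eta^\eps(t))$. By It\^o's formula,
\[
M^F_t=F(t)-F(0)-\int_0^t(LF)(s)\,ds
\]
is a martingale with bracket $\int_0^t\Gamma(F,F)(s)\,ds$, where
\[
\Gamma(F,H)=\sum_k|k|^2(a_kF)(a_{-k}H)
\]
is the carr\'e du champ. We have $\E\,\Gamma(F,F)=2\|F\|_1^2$. For all
$F,H\in\cP_n$, hypercontractivity gives
\begin{equation}\label{e:Gamma}
\|\Gamma(F,H)\|\le\sum_k|k|^2\|a_kF\|_{L^4}\|a_{-k}H\|_{L^4}
\lesssim_n\|F\|_1\|H\|_1 .
\end{equation}

\subsection{Tightness}

We recall the It\^o trick of \cite{GJ}, with its proof.

\begin{lemma}\label{l:ito}
For a real centred $F\in\cP_n$,
\[
\Big\|\int_0^tF(s)\,ds\Big\|_{L^2}\le\sqrt{2t}\,\|F\|_{-1},\qquad
\Big\|\int_0^tF(s)\,ds\Big\|_{L^4}\lesssim_n\sqrt t\,\|F\|_{-1}.
\]
\end{lemma}

\begin{proof}
Let $H=S^{-1}F$, so that $\|H\|_1=\|F\|_{-1}$. Let $\widehat M^H$ be the
martingale associated with $H$ and the reversed process
$s\mapsto\eta^\eps(t-s)$. Since $L+L^*=-2S$, we have
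$M_t^H+\widehat M_t^H=2\int_0^tF(s)\,ds$. At time $t$ both brackets equal
$\int_0^t\Gamma(H,H)(s)\,ds$. The first bound follows by stationarity. The second
follows from the Burkholder--Davis--Gundy inequality and \eqref{e:Gamma}.
\end{proof}

\begin{proposition}\label{p:tight}
For $\sigma>d/2+1$, the family $(\eta^\eps)_\eps$ is tight in
$C([0,T],H^{-\sigma}(\T^d))$.
\end{proposition}

\begin{proof}
By \eqref{e:sector}, $\|L\eta_k\|_{-1}\lesssim|k|$. Apply Lemma~\ref{l:ito} to
the real and imaginary parts of the drift in \eqref{e:SDE}. This gives
$\|\eta_k^\eps(t)-\eta_k^\eps(s)\|_{L^4}\lesssim|k||t-s|^{1/2}$. For
$d/2+1<\sigma'<\sigma$, Minkowski's inequality then yields
\[
\Exp\|\eta^\eps(t)-\eta^\eps(s)\|_{H^{-\sigma'}}^4\lesssim_{\sigma'}|t-s|^2 .
\]
The initial law is fixed and carried by $H^{-\sigma'}$, which embeds compactly in
$H^{-\sigma}$. Kolmogorov's criterion concludes the proof.
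\end{proof}

\subsection{Convergence}

The next lemma is the reason why only linear observables need a corrector.

\begin{lemma}\label{l:conc}
Let $u^\eps\in\cP_n$ be real. Suppose that $\limsup_{\eps\to0}\|u^\eps\|_1<\infty$
and that $\|a_pu^\eps\|_1\to0$ for every $p$. Then
$\|\Gamma(u^\eps,u^\eps)-\E\,\Gamma(u^\eps,u^\eps)\|_{-1}\to0$.
\end{lemma}

\begin{proof}
Let $R>0$. A non-constant Wick monomial has $S$-eigenvalue at least $1/2$. If it
contains no mode of modulus at most $R$, the eigenvalue is at least $R^2/2$.
Hence every polynomial $F$ satisfies
\[
\|F-\E F\|_{-1}^2\le2\sum_{|p|\le R}\|a_pF\|^2+2R^{-2}\|F\|^2 .
\]
Take $F=\Gamma(u^\eps,u^\eps)$. By the Leibniz rule,
$a_pF=2\Gamma(u^\eps,a_pu^\eps)$. By \eqref{e:Gamma}, $\|a_pF\|\to0$ while
$\|F\|$ stays bounded. Let $\eps\to0$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be given by Theorem~\ref{thm:corr}, and let
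$\cD=-\frac12(\Delta+D(\fw\cdot\nabla)^2)$, the Fourier multiplier with symbol
$\gamma_k$. Fix a real trigonometric polynomial $\phi$ with zero average. Set
$v=2\langle\phi,\cD\phi\rangle_{L^2(\T^d)}$ and, for a path $\eta$,
\[
X_t=\eta(t)(\phi)-\eta(0)(\phi)+\int_0^t\eta(s)(\cD\phi)\,ds .
\]
We write $X^\eps$ when the path is $\eta^\eps$. Below, constants may depend on
$\phi$ and $T$, but not on $\delta$ or $n$.

Let $\delta\in(0,1)$. Take a finite linear combination of the correctors of
Theorem~\ref{thm:corr}, and then its real part. This gives $n$ and real
$\chi^\eps\in\cP_n$ that satisfy (i), (ii) and
\[
\limsup_{\eps\to0}\|r\|_{-1}\le\delta,\qquad\text{where}\quad
r=Lu+\eta(\cD\phi),\quad u=\eta(\phi)+\chi^\eps .
\]
We have $X_t^\eps-M_t^u=\chi^\eps(0)-\chi^\eps(t)+\int_0^tr(s)\,ds$. By (i) and
Lemma~\ref{l:ito},
\begin{equation}\label{e:close}
\limsup_{\eps\to0}\|X_t^\eps-M_t^u\|_{L^2}\lesssim\delta .
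\end{equation}
By the antisymmetry of $A$ and (i),
\[
\|u\|_1^2=-\langle u,Lu\rangle=\tfrac v2-\langle u,r\rangle+o(1).
\]
As $|\langle u,r\rangle|\le\|u\|_1\|r\|_{-1}$, we get first
$\limsup\|u\|_1\lesssim1$ and then $\limsup|\E\,\Gamma(u,u)-v|\lesssim\delta$.
Moreover $a_pu-a_p\chi^\eps$ is constant, so $\|a_pu\|_1\to0$ by (ii).
Lemmas~\ref{l:conc} and~\ref{l:ito} now give
\begin{equation}\label{e:bracket}
\limsup_{\eps\to0}\|\langle M^u\rangle_t-vt\|_{L^2}\lesssim\delta .
\end{equation}

Let $s\le t\le T$, and let $Z$ be a continuous functional of the path on $[0,s]$
with $|Z|\le1$. Both $M^u$ and $(M^u)^2-\langle M^u\rangle$ are martingales, and
$X_t^\eps$ is bounded in $L^4$ by stationarity. By \eqref{e:close} and
\eqref{e:bracket}, the two quantities
\[
\big|\Exp\big[Z(\eta^\eps)(X_t^\eps-X_s^\eps)\big]\big|,\qquad
\big|\Exp\big[Z(\eta^\eps)\big((X_t^\eps)^2-(X_s^\eps)^2-v(t-s)\big)\big]\big|
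\]
have upper limit $O(\delta)$. They do not depend on $\delta$, so they tend to
zero. The $L^4$ bound lets us pass to the limit along any subsequence given by
Proposition~\ref{p:tight}. Under every limit law, $X$ is therefore a continuous
martingale with bracket $vt$ in the natural filtration of $\eta$.

The martingale $X$ is linear in $\phi$. Let $\phi$ range over the real Fourier
basis. By polarisation and L\'evy's characterisation, the corresponding
martingales are independent Brownian motions with variances $2\gamma_kt$, and
they are independent of $\eta(0)$, which has law $\PP$. The real Fourier modes of
$\eta$ are thus independent stationary Ornstein--Uhlenbeck processes with rates
$\gamma_k$. This is the law of the solution of \eqref{e:SHE}. Hence $\eta^\eps$
converges to it in $C([0,T],H^{-\sigma}(\T^d))$, and so in
$C([0,T],\cS'(\T^d))$.
\end{proof}

\appendix
\section{The cubic cut-off}

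\begin{proposition}\label{p:cube}
Let $K=[-1,1]^d$, $\fw=(1,0,\dots,0)$ and $\fw'=d^{-1/2}(1,\dots,1)$. If $d$ is
large enough, then $D(t\fw)\ne D(t\fw')$ for all sufficiently small $t>0$.
\end{proposition}

\begin{proof}
We compute the coefficient of $t^4$ in $D(t\fw)$ for an arbitrary unit vector
$\fw$.

\emph{Step 1: Expansion in $t$.} Let $\sR=\sS^{-1}\sA$, which is antisymmetric on
finite sequences in $\sH_1$, and let $h=\sS^{-1}j$. We have
$(\sS-t\sA)\sum_{i=0}^4t^i\sR^ih=j-t^5\sS\sR^5h$. By \eqref{e:coercive},
\[
D(t\fw)=2\sum_{i=0}^4t^i(j,\sR^ih)+O(t^5),\qquad(j,\sR^4h)=|\sA\sR h|_{-1}^2 .
\]
The formulas \eqref{e:Acont} remain valid almost everywhere for the extension of
$\sA$. They give $\sR h=-\frac43\kappa^2g$, where on $\Sigma_3$
\[
g(x_{1:3})=\Big(\sum_{i=1}^3|x_i|^2\Big)^{-1}
\sum_{i=1}^3\frac{\fw\cdot x_i}{|x_i|^2}.
\]
It suffices to show that
$c_4(\fw)=\kappa^{-2}(|\sA_-g|_{-1}^2+|\sA_+g|_{-1}^2)$ takes different values
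at the two given vectors.

\emph{Step 2: A formula for $c_4$.} Write $g_y=g(y,p-y,-p)$, set to zero unless
all three arguments lie in $K$. Since $g$ is odd,
$\sA_-g(p,-p)=-6\kappa(\fw\cdot p)\int g_y\,dy$. Likewise, $\sA_+g$ is $\kappa/2$
times a sum of three terms, one for each pairing of its four variables. At
$x_{1:4}=(y,p-y,-z,z-p)$, the pairing $\{1,2\},\{3,4\}$ contributes
$-(\fw\cdot p)(g_y+g_z)$. Hence
\[
c_4(\fw)=\int_{\Omega^d}(\fw\cdot p)^2\Big[\frac{72\,g_yg_z}{|p|^2}
+\frac{36\,(g_y+g_z)^2}{|y|^2+|p-y|^2+|z|^2+|p-z|^2}\Big]dp\,dy\,dz+c_4'(\fw),
\]
where $\Omega=\{(p,y,z)\in\R^3:p,y,p-y,z,p-z\in[-1,1]\}$ has volume
$\int_{-1}^1(2-|p|)^2dp=14/3$.

The term $c_4'$ collects the products of two different pairings. Up to
relabelling, such a product is supported in $(\Omega')^d$, where
$\Omega'\subset\R^3$ is defined by
$x_1,x_2,x_3,x_1+x_2,x_1+x_3,x_1+x_2+x_3\in[-1,1]$. This says that the four
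points $0$, $x_2$, $x_1+x_2$, $x_1+x_2+x_3$ have diameter at most one. Splitting
according to the leftmost point shows that $\Omega'$ has volume $4<14/3$.

\emph{Step 3: Large $d$.} In this step constants do not depend on $d$ or $\fw$.
Under the uniform law on $\Omega^d$ or $(\Omega')^d$, each momentum $q$ in the
integrand has i.i.d.\ centred coordinates in $[-1,1]$ with a fixed bounded
density. So $\fw\cdot q$ has bounded moments of every order. Also, the event
$|q|^2\le sd$ has probability at most $(Cs)^{d/2}$. By the law of large numbers,
$d/|q|^2$ therefore converges in every $L^r$, $r<\infty$, to the inverse variance
of a coordinate. In particular $c_4'(\fw)=O(4^dd^{-5})$.

On $\Omega$, the variable $p$ has density $\frac3{14}(2-|p|)^2$. Given $p$, the
variables $y$ and $z$ are uniform on the interval of length $2-|p|$ centred at
$p/2$. Direct integration gives
\[
\alpha:=\E p^2=\tfrac8{35},\qquad
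\beta:=\E y^2=\E(p-y)^2=\tfrac{39}{140},\qquad\E p^4=\tfrac{29}{245}.
\]
On $\Omega^d$, both $d^2g_y$ and $d^2g_z$ thus equal $\theta\,\fw\cdot p+o(1)$ in
every $L^r$, where $\theta=(\beta^{-1}-\alpha^{-1})/(\alpha+2\beta)\ne0$. It
follows that, as $d\to\infty$,
\[
c_4(\fw)=36\,\theta^2\Big(\frac2\alpha+\frac1\beta\Big)
\Big(\frac{14}3\Big)^dd^{-5}\Big(\E(\fw\cdot p)^4+o(1)\Big).
\]
Finally,
$\E(\fw\cdot p)^4=3\alpha^2+(\frac{29}{245}-3\alpha^2)\sum_i\fw_i^4
=(192-47\sum_i\fw_i^4)/1225$. This equals $145/1225$ for the first vector and
tends to $192/1225$ for the second.
\end{proof}

\end{document}
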